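\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\INV}{\mathcal{I}}
\newcommand{\DW}{\Delta W}
\newcommand{\ALGD}{\operatorname{ALGD}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bZero}{\mathbf{0}}
\newcommand{\hq}{\hat{\mathbf{q}}}
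\newcommand{\tq}{\tilde{\mathbf{q}}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}
\newcommand{\vlambda}{\vec{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\bsigma}{{\boldsymbol{\sigma}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}

\title{Multiplicative state space collapse for maximum weight policies:\\
A proof without fluid limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shah and Wischik proved multiplicative state space collapse for single-hop and
multi-hop switched networks under a family of maximum weight policies, without
assuming complete resource pooling. We give a short, self-contained proof of
their theorem in its full generality. We divide the whole sample path by a
single number, the normalization that appears in the theorem, and show that a
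Lyapunov function contracts, up to a small error, over each short block of time
slots. The proof uses no fluid model and treats single-hop and multi-hop
networks together. Its tools are linear programming duality, convexity and one
union bound. It also needs slightly less of the arrival process.
\end{abstract}

\section{Introduction.}\label{sec:intro}

In a switched network, several queues compete for service, and only a finite
list of service combinations, called \emph{schedules}, is available. An
input-queued switch is an example: its schedules are the matchings of input
ports to output ports. The maximum weight policy of Tassiulas and Ephremides
\cite{TE} gives each schedule a weight, computed from the current queue sizes,
and uses the heaviest one. When the network is critically loaded, this policy
keeps the vector of queue sizes close to a function of the workloads at the
bottlenecks. The function is called the \emph{lifting map}. The statement that
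the error is small relative to the largest queue size, over the diffusion time
scale, is called \emph{multiplicative state space collapse}.

Shah and Wischik \cite[Theorem 7.1]{SW} proved this statement for single-hop
and multi-hop networks, for a general class of weight functions and for any
number of bottlenecks. The purpose of this paper is to give a direct proof of
their result, stated below as Theorem~\ref{thm:main}.

The proof rests on one observation. Suppose the current state is $\bq$, and the
lifting map sends it to $\bx$. Some admissible vector of service rates would
carry $\bq$ to $\bx$ along a straight line, in a time proportional to the size
of $\bq$. To first order, the maximum weight policy reduces the usual Lyapunov
function $L$ at least as fast as these rates would. By convexity, the gap
$L(\bq)-L(\bx)$ therefore shrinks at a rate proportional to itself. Small errors
do not accumulate under such a contraction, so we can apply it to the discrete
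system over the entire time horizon.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:related}
compares the argument with earlier ones. Section~\ref{sec:lift} derives the
properties of the lifting map that we need from its optimality conditions.
Section~\ref{sec:ssc} proves the contraction and deduces the theorem. No result
of \cite{SW} is assumed.

\subsection*{Notation.}
We keep the notation of \cite{SW} where possible. Bold letters denote vectors in
$\mathbb{R}^N$, and $|\bx|=\max_n|x_n|$. Inequalities between vectors, the
minimum $\wedge$, the maximum $\vee$ and the action of a function
$f:\Rp\to\Rp$ on a vector are all componentwise. We write $\langle\sS\rangle$
for the convex hull of $\sS$. A horizon $T>0$ is fixed throughout, and
$\|\bx(\cdot)\|=\sup_{0\le t\le T}|\bx(t)|$.

\section{Switched network model.}\label{sec:model}

This section recalls the model of \cite{SW}: first the dynamics, then the
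policy, then the assumption on arrivals.

\subsection{Queueing dynamics.}
There are $N$ queues and a finite set $\sS\subset\Rp^N$ of schedules. Each queue
is served by at least one schedule.\footnote{This is implicit in \cite{SW},
where the set $P$ of Definition~\ref{def:region} is treated as a polytope. The
theorem is false without it: if $N=1$, $\sS=\{0\}$, $Q^r(0)=0$ and
$A^r(\tau)=\tau/r$, then the lifting map is zero while $Q^r(r^2t)/r=t$.}
The routing matrix $R\in\{0,1\}^{N\times N}$ has $R_{mn}=1$ when the output of
queue $m$ joins queue $n$. Each row has at most one nonzero entry and there are
no cycles, so $I-R^\T$ is invertible. We write
\[
\vec{\bx}=(I-R^\T)^{-1}\bx .
\]
The network is \emph{single-hop} if $R=0$, and \emph{multi-hop} otherwise.

At time $\tau\in\{0,1,\dots\}$, let $\bQ(\tau)\in\Rp^N$ be the vector of queue
sizes and $\bpi(\tau)\in\sS$ the chosen schedule. Let $\bA(\tau)$ be the
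cumulative exogenous arrivals, so that $\bA$ is nondecreasing and
$\bA(0)=\bZero$. The work actually served is
$\bD(\tau)=\bpi(\tau)\wedge\bQ(\tau)$, and
\begin{equation}\label{eq:dynamics}
\bQ(\tau+1)=\bQ(\tau)+\bA(\tau+1)-\bA(\tau)-(I-R^\T)\bD(\tau).
\end{equation}
We extend $\bQ$ to real times by linear interpolation.

\subsection{Scheduling policy.}
Fix a function $f:\Rp\to\Rp$. The \emph{weight} of a vector $\bsigma$ at state
$\bq$ is $\bsigma\cdot(I-R)f(\bq)$. Under the MW-$f$ policy, $\bpi(\tau)$ is a
schedule of maximum weight at $\bQ(\tau)$. Ties may be broken in any way.

\begin{assumption}\label{as:policy}
The function $f$ is continuous and strictly increasing, and $f(0)=0$. For all
$\bq\in\Rp^N$ and $\kappa>0$, the states $\bq$ and $\kappa\bq$ have the same
maximum weight schedules. If the network is multi-hop, then setting any
component of a schedule to zero gives another schedule.
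\end{assumption}

These are Assumptions 2.1--2.3 of \cite{SW}, except that $f$ need not be
differentiable. They are in force for the rest of the paper. The standard
example is $f(x)=x^\alpha$ with $\alpha>0$.

\subsection{Stochastic model.}
We consider a sequence of networks indexed by $r\in\mathbb{N}$, all with the
same $\sS$, $R$ and $f$.

\begin{assumption}\label{as:arrivals}
Each arrival process $\bA^r$ has stationary increments. There are vectors
$\blambda^r\to\blambda$ in $\Rp^N$ such that, for every $\varepsilon>0$,
\[
z\,\sup_r\,\Prob\bigl(|\bA^r(z)-z\blambda^r|>\varepsilon z\bigr)\to0
\qquad\text{as } z\to\infty,\ z\in\mathbb{N}.
\]
\end{assumption}

This is implied by Assumption 2.5 of \cite{SW}, which requires in place of the
last display that, for some sequence $\delta_z\to0$,
\[
z(\log z)^2\,\sup_r\,\Prob\Bigl(\sup_{\tau\le z}|\bA^r(\tau)-\tau\blambda^r|
\ge\delta_z z\Bigr)\to0 .
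\]

\section{Related work.}\label{sec:related}

The standard route to multiplicative state space collapse is due to Bramson
\cite{Bramson}. Stolyar \cite{Stolyar} and Dai and Lin \cite{DL} followed it for
maximum weight policies under complete resource pooling, and Shah and Wischik
\cite{SW} followed it without that condition. Their proof has three stages.
First, rescaled sample paths are shown to be uniformly close to solutions of a
fluid model. Second, these solutions are shown to approach the invariant states
uniformly, with separate treatments of single-hop and multi-hop networks.
Third, the time horizon is covered by overlapping pieces, each with its own
random scale, and the arrivals are controlled over a grid of possible scales.
Here Lemma~\ref{lem:pathwise} replaces the fluid limit theorem, the convergence
of fluid solutions and the covering argument. The grid of scales disappears, and
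with it the logarithmic factor in the assumption on arrivals.

Later work has strengthened the conclusion in special cases. Shah, Tsitsiklis
and Zhong \cite{STZ} combine the theorem with a maximal inequality to obtain
additive collapse, in which the error is not normalized, for $f(x)=x^\alpha$
with $\alpha\ge1$ and Bernoulli arrivals. Kang and Williams \cite{KaW} use the
theorem to obtain a diffusion limit for the input-queued switch. Sharifnassab,
Tsitsiklis and Golestani \cite{STG} give a different proof for linear weights,
which yields additive collapse and needs no logarithmic factor. It compares the
network with its fluid model, by means of a sensitivity theorem for subgradient
dynamical systems, and it does not cover nonlinear $f$.

Closest in spirit to our argument is the drift method of Eryilmaz and Srikant
\cite{ES} and Maguluri and Srikant \cite{MS}. For linear weights and i.i.d.\
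arrivals, they prove collapse in steady state by bounding the expected drift of
the Euclidean distance to a line or cone. Liang, Tang and Xu \cite{LTX} give a
finite-horizon version under complete resource pooling. We too work directly
with the discrete system, but along each sample path, and a Bregman divergence
\cite{Bregman} takes the place of squared distance; see \eqref{eq:bregman}.

Several ingredients are borrowed. The gap $K$ defined below was used for fluid
models by Kelly and Williams \cite{KeW} and in \cite[Lemma 5.12]{SW}.
Lemma~\ref{lem:feasible} is a quantitative form of
\cite[Lemmas 5.8 and 6.6]{SW}, the first of which is credited there to Moallemi.
The optimality conditions \eqref{eq:opt} appear, for single-hop networks, in the
proof of \cite[Lemma 5.9]{SW}, where they also serve to prove scale invariance.
The recursion \eqref{eq:contract} is modeled on the usual analysis of the
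Frank--Wolfe algorithm \cite{FW}, whose kinship with maximum weight scheduling
is discussed by Valls and Leith \cite{VL}. Our contribution is the observation
that this recursion, applied at a single scale, gives the whole theorem.

\section{The lifting map.}\label{sec:lift}

In this section we define the lifting map, collect the properties we need in one
proposition, and then prove them. The definitions are those of
\cite[Sections 5 and 6]{SW}.

\begin{definition}[Admissible region and virtual resources]\label{def:region}
Let
\begin{align*}
\Lambda&=\{\bsigma\in\Rp^N:\bsigma\le\brho
\text{ for some }\brho\in\langle\sS\rangle\},\\
P&=\{\bxi\in\Rp^N:\bxi\cdot\bpi\le1\text{ for all }\bpi\in\sS\}.
\end{align*}
The set $\sS^*$ of \emph{virtual resources} consists of those extreme points of
the polytope $P$ that are componentwise maximal among its extreme points.
\end{definition}

As in \cite{SW}, we assume from now on that the network is not overloaded, that
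is, $\vlambda\in\Lambda$. For a single-hop network this reads
$\blambda\in\Lambda$.

\begin{definition}[Lifting map and gap]
Let $F(x)=\int_0^xf(y)\,dy$ and $L(\bq)=\sum_nF(q_n)$. For $\bq\in\Rp^N$, the
problem $\ALGD(\bq)$ is to minimize $L(\by)$ over $\by\in\Rp^N$ subject to
\begin{align*}
\bxi\cdot\vec{\by}&\ge\bxi\cdot\vec{\bq}
&&\text{for all $\bxi\in\sS^*$ with $\bxi\cdot\vlambda=1$},\\
\vec{y}_n&\le\vec{q}_n
&&\text{for all $n$ with $\vec{\lambda}_n=0$}.
\end{align*}
The \emph{lifting map} $\DW$ sends $\bq$ to the minimizer. The set of
\emph{invariant states} and the \emph{gap} are
\[
\INV=\{\bq\in\Rp^N:\DW(\bq)=\bq\},\qquad K(\bq)=L(\bq)-L(\DW(\bq)).
\]
\end{definition}

The feasible set is closed and convex, and it contains $\bq$. The function $L$
is strictly convex, has gradient $f(\bq)$ at $\bq$, and tends to infinity with
$|\bq|$. Hence the minimizer exists and is unique, and $K\ge0$.

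If work arrives at rates $\blambda$ and is served at rates $\bsigma$, then the
state moves with velocity
\[
\bv(\bsigma)=\blambda-(I-R^\T)\bsigma=(I-R^\T)(\vlambda-\bsigma).
\]

\begin{proposition}[Properties of the lifting map]\label{prop:lift}
There is a constant $\theta\ge1$ such that the following hold for every
$\bq\in\Rp^N$, with $\bx=\DW(\bq)$.
\begin{enumerate}
\item[\textup{(i)}] $|\bx|\le N|\bq|$. If $|\bq|\le1$, then
$\bx=\bq+\theta\bv(\bsigma)$ for some $\bsigma\in\Lambda$.
\item[\textup{(ii)}] The pair $(\bq,\bx)$ satisfies
\begin{equation}\label{eq:opt}
f(\bx)\cdot\bv(\brho)\ge0\ \text{ for all }\brho\in\Lambda,
\qquad f(\bx)\cdot(\bx-\bq)=0 .
\end{equation}
\item[\textup{(iii)}]
$K(\bq')-K(\bq)\le\bigl(f(\bq')-f(\bx)\bigr)\cdot(\bq'-\bq)$ for all
$\bq'\in\Rp^N$.
\item[\textup{(iv)}] $\DW(\kappa\bq)=\kappa\bx$ for all $\kappa>0$.
\item[\textup{(v)}] $\DW$ is continuous at $\bq$.
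\end{enumerate}
\end{proposition}

Part (i) supplies the service rates with which we will compare the policy. Parts
(ii) and (iii) let us treat the target $\bx$ as fixed while the state moves.
Part (iv) lets us change scale; for multi-hop networks, \cite[Lemma 6.7]{SW}
gives it only at invariant states. Part (v) is needed only to see that the event
in Theorem~\ref{thm:main} is measurable.

\subsection{Proofs for the lifting map.}

We use two lemmas. The first is the only place where single-hop and multi-hop
networks are distinguished. Let $\cM(\bq)$ be the set of vectors in $\Lambda$ of
maximum weight at $\bq$. Equivalently, $\cM(\bq)$ is the set of minimizers of
$f(\bq)\cdot\bv(\bsigma)$ over $\bsigma\in\Lambda$.

\begin{lemma}[Maximum weight service rates]\label{lem:mw}
Every maximum weight schedule at $\bq$ belongs to $\cM(\bq)$, and
$\cM(\kappa\bq)=\cM(\bq)$ for all $\kappa>0$.
\end{lemma}

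\begin{proof}
Let $C$ be the convex hull of the maximum weight schedules at $\bq$. It is the
set of vectors of maximum weight in $\langle\sS\rangle$, and by
Assumption~\ref{as:policy} it is unchanged when $\bq$ is replaced by
$\kappa\bq$.

In the multi-hop case, $\langle\sS\rangle$ is closed under setting a component
to zero, and hence, by convexity, under lowering a component to any nonnegative
value. So $\Lambda=\langle\sS\rangle$ and $\cM(\bq)=C$. In the single-hop case
the weight is $\bsigma\cdot f(\bq)$, with $f(\bq)\ge\bZero$. So
$\bsigma\in\cM(\bq)$ if and only if there is $\brho\in C$ with
$\bZero\le\bsigma\le\brho$ and with $\sigma_n=\rho_n$ whenever $q_n>0$. In each
case both claims follow.
\end{proof}

\begin{lemma}[Feasible states are reachable states]\label{lem:feasible}
There is a constant $c\ge1$ such that the following holds for all
$\bq,\by\in\Rp^N$ and $t>0$. If $\by=\bq+t\bv(\bsigma)$ for some
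$\bsigma\in\Lambda$, then $\by$ is feasible for $\ALGD(\bq)$. The converse holds
whenever $t\ge c|\by-\bq|$.
\end{lemma}

\begin{proof}
For $\bsigma\ge\bZero$, linear programming duality gives
\[
\min\Bigl\{\sum_{\bpi\in\sS}a_\bpi:\ a_\bpi\ge0,\
\sum_{\bpi\in\sS}a_\bpi\bpi\ge\bsigma\Bigr\}
=\max_{\bxi\in P}\bxi\cdot\bsigma=\max_{\bxi\in\sS^*}\bxi\cdot\bsigma .
\]
The left side is at most $1$ exactly when $\bsigma\in\Lambda$. Thus $\Lambda$ is
cut out by the finitely many inequalities $\bxi\cdot\bsigma\le1$,
$\bxi\in\sS^*$, and $\sigma_n\ge0$, $1\le n\le N$.

The equation $\by=\bq+t\bv(\bsigma)$ has the unique solution
$\bsigma=\vlambda-(\vec{\by}-\vec{\bq})/t$. The constraints of $\ALGD(\bq)$ say
precisely that this $\bsigma$ satisfies those inequalities that are tight at
$\vlambda$. The other inequalities hold in a neighborhood of $\vlambda$, so
$\bsigma$ satisfies them whenever $|\by-\bq|/t\le1/c$, for a suitable
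constant~$c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
(i) Since $F$ is convex and $F(0)=0$,
\[
F(|\bx|)\le L(\bx)\le L(\bq)\le NF(|\bq|)\le F(N|\bq|),
\]
so $|\bx|\le N|\bq|$. If $|\bq|\le1$, then $|\bx-\bq|\le N$, and
Lemma~\ref{lem:feasible} applies with $t=\theta=cN$.

(ii) By optimality, $f(\bx)\cdot(\by-\bx)\ge0$ for every $\by$ that is feasible
for $\ALGD(\bq)$. Pick $\brho\in\cM(\bx)$. If $x_n=0$, then
$[(I-R)f(\bx)]_n\le0$, so setting $\rho_n=0$ keeps $\brho$ in $\cM(\bx)$. Do
this for all such $n$. Then $v_n(\brho)\ge0$ whenever $x_n=0$, so
$\by=\bx+t\bv(\brho)$ is nonnegative for small $t>0$. By
Lemma~\ref{lem:feasible}, $\by$ is feasible for $\ALGD(\bx)$, and hence for
$\ALGD(\bq)$. Therefore $f(\bx)\cdot\bv(\brho)\ge0$. Since $\brho$ minimizes
this expression over $\Lambda$, the first condition in \eqref{eq:opt} holds.
Together with Lemma~\ref{lem:feasible} it gives $f(\bx)\cdot(\bx-\bq)\ge0$, and
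the choice $\by=\bq$ gives the opposite inequality.

(iii) Let $(\bq,\bx)$ be \emph{any} pair of states satisfying \eqref{eq:opt},
and let $\by$ be feasible for $\ALGD(\bq')$. Then $f(\bx)\cdot(\by-\bq')\ge0$ by
Lemma~\ref{lem:feasible}, and $f(\bx)\cdot\bx=f(\bx)\cdot\bq$. Using also the
convexity of $L$,
\begin{equation}\label{eq:support}
L(\by)-L(\bx)\ge f(\bx)\cdot(\by-\bx)\ge f(\bx)\cdot(\bq'-\bq).
\end{equation}
Now take $\bx=\DW(\bq)$ and $\by=\DW(\bq')$, and subtract \eqref{eq:support}
from the convexity bound $L(\bq')-L(\bq)\le f(\bq')\cdot(\bq'-\bq)$.

(iv) Write $\bx=\bq+t\bv(\bsigma)$ with $t>0$ and $\bsigma\in\Lambda$. Since
$\bv(\vlambda)=\bZero$, the conditions \eqref{eq:opt} say exactly that
$\vlambda$ and $\bsigma$ both lie in $\cM(\bx)$. Now
$\kappa\bx=\kappa\bq+\kappa t\bv(\bsigma)$, and $\cM(\kappa\bx)=\cM(\bx)$ by
Lemma~\ref{lem:mw}. So $\kappa\bx$ is feasible for $\ALGD(\kappa\bq)$, and the
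pair $(\kappa\bq,\kappa\bx)$ satisfies \eqref{eq:opt}. Applying
\eqref{eq:support} to this pair, with $\bq'=\kappa\bq$, shows that $\kappa\bx$
is optimal.

(v) Let $\bx'=\DW(\bq')$. Take the second inequality of \eqref{eq:support} with
$\by=\bx'$, and add the same inequality with the two pairs exchanged. This gives
\[
\bigl(f(\bx')-f(\bx)\bigr)\cdot(\bx'-\bx)
\le\bigl(f(\bx')-f(\bx)\bigr)\cdot(\bq'-\bq).
\]
As $\bq'\to\bq$, the right side tends to $0$, because $\bx'$ stays bounded by
(i). Since $f$ is strictly increasing, $\bx'\to\bx$.
\end{proof}

\section{Multiplicative state space collapse.}\label{sec:ssc}

Let $\bQ^r$ be the queue size process of the $r$th network, and let
$\hq^r(t)=\bQ^r(r^2t)/r$.

\begin{theorem}[Multiplicative state space collapse]\label{thm:main}
Let the networks be single-hop or multi-hop, and let them run MW-$f$. Suppose
that Assumptions \ref{as:policy} and \ref{as:arrivals} hold with
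$\vlambda\in\Lambda$, and that the initial states are nonrandom with
$\hq^r(0)\to\hq_0\in\INV$. Then, for every $\delta>0$,
\[
\Prob\biggl(\frac{\|\hq^r(\cdot)-\DW(\hq^r(\cdot))\|}{\|\hq^r(\cdot)\|\vee1}
<\delta\biggr)\to1\qquad\text{as }r\to\infty .
\]
\end{theorem}

\subsection{Outline of the proof.}
We cut time into blocks of $b$ slots. Lemma~\ref{lem:pathwise} is a
deterministic statement: if the total arrivals in each block are close to
$b\blambda$, then the distance from $\bQ$ to $\DW(\bQ)$ stays a small fraction of
$M$, where $M$ is any bound on the queue sizes that is much larger than $b$. The
condition on arrivals does not involve $M$, so we may choose $M$ after seeing the
sample path. In Section~\ref{sec:proof} we let $b$ be a small multiple of $r$,
and check the condition by a union bound.

\subsection{A pathwise bound.}

\begin{lemma}[Collapse along a sample path]\label{lem:pathwise}
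For every $\delta>0$ there is $\varepsilon\in(0,1]$, depending only on $\delta$,
$\sS$, $R$, $f$ and $\blambda$, with the following property. Consider a sample
path under MW-$f$, real numbers $H,M>0$ and an integer $b$ with
$1\le b\le\varepsilon M$. Suppose that
\begin{align}
|\bQ(\tau)|&\le M&&\text{for all }\tau\in[0,H],\label{eq:h1}\\
|\bQ(0)-\bu|&\le\varepsilon M&&\text{for some }\bu\in\INV,\label{eq:h2}\\
|\bA(kb+b)-\bA(kb)-b\blambda|&\le\varepsilon b
&&\text{for all integers }0\le k\le H/b.\label{eq:h3}
\end{align}
Then $|\bQ(\tau)-\DW(\bQ(\tau))|\le\delta M$ for all $\tau\in[0,H]$.
\end{lemma}

\begin{proof}
Put $\tq(\tau)=\bQ(\tau)/M$ and $h=b/M$, so that $1/M\le h\le\varepsilon$. In
this proof, $O(\varepsilon)$ and $o(1)$ refer to the limit $\varepsilon\to0$.
The bounds they stand for depend only on $\varepsilon$, $\sS$, $R$, $f$ and
$\blambda$, and not on $H$, $M$, $b$, the time or the sample path. Service is
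bounded and $\bA$ is nondecreasing, so \eqref{eq:dynamics} and \eqref{eq:h3}
give
\begin{equation}\label{eq:osc}
|\tq(\tau)-\tq(kb)|=O(\varepsilon)
\qquad\text{for }\tau\in[kb,kb+b],\ 0\le k\le H/b .
\end{equation}

\emph{Comparison with the straight line.}
Fix a block with $kb+b\le H$. Let $\bq=\tq(kb)$, $\bq'=\tq(kb+b)$ and
$\bx=\DW(\bq)$. Let $\bmu\in\Lambda$ be the average of $\bD(\tau)$ over the slots
$kb\le\tau<kb+b$. By \eqref{eq:dynamics} and \eqref{eq:h3},
\begin{equation}\label{eq:step}
\bq'-\bq=h\bigl(\bv(\bmu)+\be\bigr)\qquad\text{with }|\be|\le\varepsilon .
\end{equation}
By Proposition~\ref{prop:lift}(i), $|\bx|\le N$ and
$\bx=\bq+\theta\bv(\bsigma)$ for some $\bsigma\in\Lambda$. In each slot $\tau$
of the block, Lemma~\ref{lem:mw} gives $\bpi(\tau)\in\cM(\tq(\tau))$, so
\[
f(\tq(\tau))\cdot\bv(\bpi(\tau))\le f(\tq(\tau))\cdot\bv(\bsigma).
\]
We make two replacements in this inequality. First we replace $\bpi(\tau)$ by
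$\bD(\tau)$. These differ only at queues with $Q_n(\tau)<s$, where
$s=\max_{\bpi\in\sS}|\bpi|$, so the change in the left side is
\[
\bigl(\bpi(\tau)-\bD(\tau)\bigr)\cdot(I-R)f(\tq(\tau))
\le\bigl(\bpi(\tau)-\bD(\tau)\bigr)\cdot f(\tq(\tau))
\le Nsf(s\varepsilon)=o(1).
\]
Second we replace $\tq(\tau)$ by $\bq$. This changes each side by $o(1)$, by
\eqref{eq:osc} and the uniform continuity of $f$ on $[0,1]$. Averaging over the
block, and then using the convexity of $L$, we obtain
\begin{equation}\label{eq:descent}
f(\bq)\cdot\bv(\bmu)\le f(\bq)\cdot\bv(\bsigma)+o(1)
=\frac{f(\bq)\cdot(\bx-\bq)}{\theta}+o(1)\le-\frac{K(\bq)}{\theta}+o(1).
\end{equation}

\emph{The gap contracts.}
For the same block,
\begin{align*}
\frac{K(\bq')-K(\bq)}{h}
&\le\bigl(f(\bq')-f(\bx)\bigr)\cdot\bigl(\bv(\bmu)+\be\bigr)
&&\text{by Proposition~\ref{prop:lift}(iii) and \eqref{eq:step}}\\
&=f(\bq)\cdot\bv(\bmu)-f(\bx)\cdot\bv(\bmu)+o(1)
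&&\text{by \eqref{eq:osc} and }|\be|\le\varepsilon\\
&\le-K(\bq)/\theta+o(1)
&&\text{by \eqref{eq:descent} and \eqref{eq:opt}.}
\end{align*}
So there is $\eta=o(1)$, the same for all blocks, such that
\begin{equation}\label{eq:contract}
K(\bq')\le\Bigl(1-\frac{h}{\theta}\Bigr)K(\bq)+\frac{h}{\theta}\,\eta
\le K(\bq)\vee\eta ,
\end{equation}
where the last step uses $h\le1\le\theta$. By induction,
$K(\tq(kb))\le K(\tq(0))\vee\eta$ whenever $kb\le H$.

By Proposition~\ref{prop:lift}(i) and (iii), $K$ is Lipschitz on $[0,2]^N$. The
point $\bu/M$ lies in this cube, and $K(\bu/M)=0$ by
Proposition~\ref{prop:lift}(iv). Hence $K(\tq(0))=O(\varepsilon)$ by
\eqref{eq:h2}. Using \eqref{eq:osc} for the times between multiples of $b$, we
conclude that
\begin{equation}\label{eq:small}
\sup_{0\le\tau\le H}K(\tq(\tau))=o(1).
\end{equation}

\emph{A small gap implies a small distance.}
For any $\bq\in[0,1]^N$, the state $\bx=\DW(\bq)$ lies in $[0,N]^N$, and
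\eqref{eq:opt} gives
\begin{equation}\label{eq:bregman}
K(\bq)=L(\bq)-L(\bx)-f(\bx)\cdot(\bq-\bx).
\end{equation}
Regard the right side as a function of an arbitrary pair
$(\bq,\bx)\in[0,N]^{2N}$. It is continuous, and by strict convexity it is
positive when $\bq\ne\bx$. So it is at least some $\gamma>0$ on the compact set
of pairs with $|\bq-\bx|\ge\delta$. Choose $\varepsilon$ so small that the bound
in \eqref{eq:small} is less than $\gamma$. Then
$|\tq(\tau)-\DW(\tq(\tau))|<\delta$ for all $\tau\in[0,H]$. Multiplying by $M$
and using Proposition~\ref{prop:lift}(iv) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}\label{sec:proof}
Take the $\varepsilon$ that Lemma~\ref{lem:pathwise} provides for $\delta/2$. For
each sample path of the $r$th network, set
\[
H=r^2T,\qquad b=\lfloor\varepsilon r\rfloor,\qquad
M=r\bigl(\|\hq^r(\cdot)\|\vee1\bigr),\qquad\bu=r\hq_0 .
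\]
Then \eqref{eq:h1} holds by the choice of $M$, and $\bu\in\INV$ by
Proposition~\ref{prop:lift}(iv). Since $M\ge r$, for all large $r$ every sample
path satisfies $1\le b\le\varepsilon M$ and \eqref{eq:h2}. Also
$|\blambda^r-\blambda|\le\varepsilon/2$ for large $r$. By a union bound and
stationarity of the increments, the probability that \eqref{eq:h3} fails is then
at most
\[
\Bigl(1+\frac{r^2T}{b}\Bigr)\,
\Prob\bigl(|\bA^r(b)-b\blambda^r|>\varepsilon b/2\bigr).
\]
As $r\to\infty$ with $\varepsilon$ fixed, the first factor is $O(b)$, and the
second is $o(1/b)$ by Assumption~\ref{as:arrivals}. So, with probability tending
to $1$, Lemma~\ref{lem:pathwise} applies. Dividing its conclusion by $r$ and
using Proposition~\ref{prop:lift}(iv) gives
\[
\|\hq^r(\cdot)-\DW(\hq^r(\cdot))\|\le\frac{\delta}{2}\,\frac{M}{r}
<\delta\bigl(\|\hq^r(\cdot)\|\vee1\bigr),
\]
as required.\qed

\end{document}
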